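# The breakdown radius of radial kinks collapsing in a Schwarzschild-like geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the collapse of a circular ($d=2$) or spherical ($d=3$) domain wall of the $\phi^4$ model onto a static star. We prove that a wall of thickness $\varepsilon$, released from rest at radius $r_0$, remains a Lorentz-contracted kink on the Nambu–Goto trajectory until its radius $r$ is comparable to
$$r_*=\Big(\varepsilon\,r_0^{d-1}\sqrt{g_{tt}(r_0)/g_{tt}(0)}\Big)^{1/d}.$$
The error is of order $(r_*/r)^d$. We also prove that this range is optimal. On the scale $r_*$ the field converges, along subsequences, to solutions of an equation that contains no parameter of the star, and all these limits are unbounded. Hence every ansatz of tanh form fails at a radius of order $r_*$, with or without gravity.

## 1 Introduction

Domain walls appear whenever a discrete symmetry is broken, in ferromagnets as well as in models of the early universe [1]. A closed wall shrinks under its own tension and concentrates its energy in a small region. The amount of radiation it produces, and whether it can form a black hole, depend on how long it keeps its kink structure.

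Caputo, Dobrowolski, Gatlik and Kevrekidis [2] asked whether a star placed inside the wall can stop the collapse. Their simulations indicate that it cannot. They also found that a tanh ansatz with a variable position and a metric-dependent width follows the field closely, except near the end, where the field leaves the interval $[-1,1]$. Related numerical studies treat boson stars [3] and planar fronts [4].

For thin walls, expansions in the width give the Nambu–Goto law and its corrections [5–7]. Comparing terms in the field equation suggests that a sphere in flat space loses its kink form near the radius $(\varepsilon r_0^2)^{1/3}$. To our knowledge this estimate goes back to Widrow [8]; a recent derivation is given in [9].

The Nambu–Goto law was proved by Jerrard [10], extended to smooth Lorentzian manifolds by Galvão-Sousa and Jerrard [11], and refined in [12,13]. These theorems hold on a fixed time interval ending before the first singularity, with constants that depend on the interval. For a collapsing sphere they stop at a radius independent of $\varepsilon$, where the Lorentz factor is still bounded. We know of no proof that reaches the predicted breakdown radius, or that shows a breakdown there, even in flat space.

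In the present work we prove both statements for a class of stars that includes those of [2]. The analysis uses Bogomolny's decomposition [14], weighted energies in the spirit of [10,11], a modulated center [15] and a multiplier of Morawetz type [16]. The new ingredient is an energy identity whose growth rate can be controlled as the Lorentz factor diverges.

The article is organized as follows. Section 2 introduces the model. Section 3 derives the effective description and its error. Section 4 treats the loss of the kink profile, and Section 5 gives our conclusions. Three computations are placed in appendices.

## 2 Scalar field model in a static radial geometry

We work in $d+1$ dimensions, with $d=2$ or $3$, on the fixed background
$$ds^2=A(r)\,dt^2-B(r)\,dr^2-r^2d\Omega^2. \tag{1}$$
The potential is $V(\phi)/\varepsilon^2$, where
$$V=\tfrac12h^2,\qquad h=(1-\phi^2)/\sqrt2 .$$
The kink $k(y)=\tanh(y/\sqrt2)$ satisfies $k'=h(k)$. We keep the geometry fixed and take $\varepsilon$ small. Measuring lengths in units of $\varepsilon$ restores the conventions of [2].

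We introduce the tortoise coordinate $x=\int_0^r\sqrt{B/A}\,dr$ and the following functions of $x$:
$$N=\sqrt A,\quad m=r^{d-1},\quad \ell=m'/m,\quad a=N'/N,\quad n=N/\varepsilon,\quad U=mN .$$
A radial field then obeys
$$\phi_{tt}-\phi_{xx}-\ell\phi_x+n^2V'(\phi)=0. \tag{2}$$

We assume that:

- the metric is smooth near the center, so that $r'(0)=N(0)$;
- $N$ and $r'$ lie between positive constants, and $N'\ge0$;
- $N'$ and $r'$ are bounded Lipschitz functions.

These conditions hold for the constant-density star of [2]. There $A=1/B=1-2M/r$ for $r\ge R$, while for $r\le R$
$$A=\tfrac14\Big(3\sqrt{1-2M/R}-\sqrt{1-2Mr^2/R^3}\Big)^2,\qquad 1/B=1-2Mr^2/R^3 .$$
The whole range $0\le M<4R/9$ is allowed, and the stellar surface need not be smoothed.

The energy density
$$e=\varepsilon m\,(\phi_t^2+\phi_x^2+n^2h^2) \tag{3}$$
satisfies $\partial_te=\partial_x(2\varepsilon m\phi_t\phi_x)$. The total energy is therefore conserved, and the energy in a region $t+x\le\text{const}$ cannot increase.

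For $d\le3$ the cubic equation is globally well posed for $(\phi-1,\phi_t)\in H^1\times L^2$. We compute with $H^2\times H^1$ data, and the estimates extend by density. We write $u\lesssim v$ for $u\le Cv$, and $u\asymp v$ if both $u\lesssim v$ and $v\lesssim u$. Constants never depend on $\varepsilon$ or $t$.

## 3 Collapse of circular and spherical kink fronts

### 3.1 Effective description of the domain wall

The Nambu–Goto Lagrangian of a wall at $x=Z(t)$ is $-U(Z)\sqrt{1-\dot Z^2}$. For a wall released from rest at $x_0=x(r_0)$, the position and the rapidity $\theta$ satisfy
$$\dot Z=-\tanh\theta,\qquad \dot\theta=\ell(Z)+a(Z),\qquad Z(0)=x_0,\quad\theta(0)=0. \tag{4}$$
The Lorentz factor is $\gamma=\cosh\theta=U(x_0)/U(Z)$. Since $U'>0$, the trajectory reaches the center at the finite time
$$T=\int_0^{x_0}\big(1-U(x)^2/U(x_0)^2\big)^{-1/2}dx. \tag{5}$$

The contracted width of the wall and the small parameter of the problem are
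$$b=\frac{\varepsilon}{N(Z)\gamma},\qquad \mu=\frac{\varepsilon\gamma}{Z}. \tag{6}$$
Uniformly for $0\le t<T$,
$$\gamma\asymp Z^{1-d},\quad b\asymp\varepsilon Z^{d-1},\quad \mu\asymp\varepsilon Z^{-d},\quad b\gamma^2\asymp\mu Z,\quad \dot\theta\asymp 1/Z . \tag{7}$$
The logarithmic time derivatives of $\gamma$, $b$ and $\mu$ are $O(1/Z)$. The parameter $\mu$ increases with time, and $\mu\asymp(r_*/r(Z))^d$, where
$$r_*^d=\varepsilon\,U(x_0)/N(0)=\varepsilon\,r_0^{d-1}\sqrt{A(r_0)/A(0)} . \tag{8}$$

We consider initial data for which $\psi_0=\phi(0,x)-k\big((x-x_0)/b(0)\big)$ satisfies
$$\int_0^\infty m\Big[\varepsilon\,\phi_t(0,x)^2+\varepsilon(\partial_x\psi_0)^2+\psi_0^2/\varepsilon\Big]dx\le K\varepsilon^2 . \tag{9}$$
This includes the ansatz of [2] at rest, $\phi=k\big(\sqrt{B(r_0)}\,(r-r_0)/\varepsilon\big)$. The total energy is $\asymp1$.

**Theorem 1.** *There are $\mu_0,\varepsilon_0,C>0$, depending only on the geometry, $x_0$ and $K$, with the following property. Let $\varepsilon<\varepsilon_0$, assume (9), and define $t_*$ by $\mu(t_*)=\mu_0$. Then there are a function $X(t)$ and a number $v_*=T+O(\varepsilon)$ such that, for $0\le t\le t_*$ and $y=(x-X)/b$,*
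$$\sup_{x\ge Z/2}|\phi-k(y)|+\|\phi-k(y)\|_{H^1(x\ge Z/2;\,dy)}\le C\mu(t), \tag{10}$$
$$|X(t)-Z(t)-(v_*-T)|\le Cb(t). \tag{11}$$
*The energy outside the layer $|y|\le\mu^{-1/2}$ is at most $C\mu^2$.*

Since $Z(t_*)\asymp r_*$, no star in our class stops the collapse. After one constant shift, the position is known to within a bounded number of contracted widths. The theorem also justifies the form of the ansatz of [2] and identifies its width variable as $U(x_0)/U(Z)$.

The difficulty is the following. A disturbance of fixed energy, measured per unit area in the frame of the wall, can be amplified by $\gamma^2\asymp Z^{2-2d}$, whereas $\mu^2$ grows only like $Z^{-2d}$. We need an energy estimate with growth exponent below $2d$. The one constructed next has exponent $\frac52(d-1)$.

### 3.2 Field description in a frame attached to the wall

Fix a smooth, even, compactly supported function $f\ge0$ that is close to $k'$ in $L^2$. How close is specified after (26). We define the center $X(t)$ by
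$$\int\phi(t,X+by)f(y)\,dy=0, \tag{12}$$
and set $\xi=X-Z$ and $\nu=\gamma^2\dot\xi$.

Let $\chi_0$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi=\chi_0(\mu^{1/2}y)$. We call $|y|\le\mu^{-1/2}$ the *core*, and the rest of $x\ge Z/2$ the *tails*.

Across an accelerating wall the rapidity varies with position. We account for this by setting
$$\eta=\theta+\zeta,\qquad \zeta=g\int_X^x\chi\,dx',\qquad g=\ell(Z)\cosh\theta\sinh\theta . \tag{13}$$
By (7), $|\zeta|\lesssim\min(\mu|y|,\mu^{1/2})$, so $e^\eta\asymp\gamma$. With $\partial_\pm=\partial_t\pm\partial_x$, we define
$$P=\frac{e^{-\eta}\partial_+\phi}{n},\quad Q=\frac{e^{\eta}\partial_-\phi}{n},\qquad p=P-h,\quad q=Q+h . \tag{14}$$
In flat $1+1$ dimensional space, both $p$ and $q$ vanish for a kink of rapidity $\eta$.

With the weight $w=m\,e^{\theta-5\eta/2}$, equation (2) gives the exact identity (Appendix A)
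$$\partial_-(wne^\eta p^2)+\partial_+(wne^{-\eta}q^2)=wn\,\mathcal B, \tag{15}$$
where
$$\begin{aligned}\mathcal B={}&e^\eta\big(\dot\theta+a-\tfrac72\partial_-\eta\big)p^2+e^{-\eta}\big(\dot\theta-a-\tfrac32\partial_+\eta\big)q^2\\&+2\ell\sinh\eta\;pq+2h(S_-p+S_+q),\\ S_\mp={}&\ell\cosh\eta+e^{\pm\eta}(a-\partial_\mp\eta).\end{aligned} \tag{16}$$
No term in $\mathcal B$ contains the large factor $n$.

Differentiating (13) and using (4), we find
$$\partial_\pm\eta=\chi\big[a(Z)+\ell(Z)\gamma e^{\pm\theta}\big]+(1-\chi)\dot\theta-\chi g\dot\xi+\rho . \tag{17}$$
The remainder $\rho$ comes from the time dependence of $g$ and of the core width. It satisfies $|\rho|\lesssim Z^{-1}\min(\mu|y|,\mu^{1/2})$.

Since $\mathcal B$ is affine in $\partial_\pm\eta$, it splits as
$$\begin{aligned}\mathcal B&=\chi\mathcal B_{\rm in}+(1-\chi)\mathcal B_{\rm out}+(\chi g\dot\xi-\rho)\mathcal D,\\ \mathcal D&=\tfrac72e^\eta p^2+\tfrac32e^{-\eta}q^2+2h(e^\eta p+e^{-\eta}q).\end{aligned} \tag{18}$$
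Here $\mathcal B_{\rm in}$ is (16) with $\partial_\pm\eta$ replaced by the square bracket in (17), and $\mathcal B_{\rm out}$ is (16) with $\partial_\pm\eta$ replaced by $\dot\theta$.

The coefficients $S_\mp^{\rm in}$ in $\mathcal B_{\rm in}$ vanish when $x=Z$ and $\eta=\theta$. This is where the Nambu–Goto law enters. On the support of $\chi$ we therefore have
$$|S^{\rm in}_\mp|\lesssim\frac\gamma Z\Big(\mu|y|+\frac{|\xi|}Z\Big). \tag{19}$$

To measure the error, let
$$w_0=m(Z)e^{-3\theta/2},\qquad d\sigma=(w/w_0)\,n\gamma\,dx,$$
and let $\|\cdot\|$ be the norm of $L^2(d\sigma)$ on $x\ge Z/2$. Let $\Theta$ and $\Theta_1$ be smooth monotone functions of $x/Z$. The first rises from $0$ to $1$ on $[\frac12,\frac34]$, and the second falls from $1$ to $0$ on $[\frac34,\frac78]$. Define
$$\begin{gathered}\Delta=\frac1\gamma\int\Theta\,(e^\eta p^2+e^{-\eta}q^2)\,d\sigma,\qquad \Gamma=\int\chi q^2d\sigma,\qquad I=\int\Theta_1e\,dx,\\ \delta^2=\Delta+\gamma^2I+\xi^2/Z^2+\mu^2,\qquad \Sigma=\delta^2+\Gamma .\end{gathered} \tag{20}$$
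The term $\Gamma$ is kept separately because we only have $\Gamma\lesssim\gamma^2\Delta$.

From now on we assume that $\delta$ is small; Section 3.6 closes this assumption. Then $\Theta=1$ and $d\sigma=(1+O(\delta^{1/2}))\,dy$ on the support of $\chi$. On $x\ge Z/2$,
$$d\sigma\asymp\frac{m}{m(Z)}dy,\qquad e\,dx\asymp(P^2+\gamma^{-4}Q^2+\gamma^{-2}h^2)\,d\sigma . \tag{21}$$
In particular $(p^2+\gamma^{-2}q^2)\,d\sigma\lesssim\gamma^2e\,dx$. This controls the region where $\Theta<1$, so
$$\|p\|+\gamma^{-1}\|q\|\lesssim\delta .$$
Multiplying (15) by $\Theta$ and integrating gives
$$\frac1{w_0}\frac{d}{dt}(w_0\Delta)=\frac1\gamma\int\Theta\mathcal B\,d\sigma+O(\gamma^2I/Z). \tag{22}$$

### 3.3 Profile and velocity of the wall

Smallness of $p$ and $q$, together with (12), fixes the profile. Appendix B shows that
$$\sup_{x\ge Z/2}|\phi-k|+\|\phi-k\|+\|\partial_y(\phi-k)\|\lesssim\delta . \tag{23}$$
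It follows that $\|h-k'\|\lesssim\delta$. In the tails, with $\psi=\phi-\operatorname{sgn}y$ and all norms restricted to the tails,
$$\sup|\psi|+\|\psi\|+\|h\|+\|P\|+\gamma^{-1}\|Q\|\lesssim\delta . \tag{24}$$
By (21), the energy outside the core is $O(\delta^2)$.

By (23), $\int\phi_yf\,dy=\int k'f\,dy+O(\delta)\neq0$. The implicit function theorem therefore continues $X$ as a $C^1$ function while $\delta$ is small. We differentiate (12), multiply by $b\gamma^2$, and use $\gamma^2\dot b=O(\mu)$ together with
$$b\gamma^2(\phi_t-\tanh\theta\,\phi_x)=\frac{N(x)}{2N(Z)}\big(e^\zeta p+e^{-\zeta}q+2h\sinh\zeta\big).$$
Writing $\langle\cdot,\cdot\rangle$ for the product in $L^2(\chi\,dy)$, we obtain
$$\nu=-\frac{\langle f,p+q\rangle}{2\langle f,k'\rangle}+O(\mu+\delta\sqrt\Sigma). \tag{25}$$
Hence $|\nu|\lesssim\sqrt\Sigma$ and $|\dot\xi|\lesssim\delta/\gamma$.

### 3.4 Early stage of the collapse

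At $t=0$ we have $\eta=0$. Condition (9) provides a solution of (12) with $|\xi(0)|\lesssim\varepsilon^2$. The Gagliardo–Nirenberg inequality gives $\int m\psi_0^4\,dx\lesssim\varepsilon^3$. Together with (9), this yields $\delta(0)\lesssim\varepsilon$.

Fix $Z_1\in(0,x_0)$ and consider times with $Z\ge Z_1$. In this subsection constants may depend on $Z_1$.

Now $\gamma$ is bounded, so $\Gamma\lesssim\delta^2$, $|\dot\xi|\lesssim\delta$, and all coefficients in (16) are bounded. In the core, (17) and (19) give $|S_\mp|\lesssim\mu|y|+\delta$. With (23) and (24), this implies $\|hS_\mp\|\lesssim\delta$. Thus (22) gives $\dot\Delta\lesssim\delta^2$.

The derivative of $\Theta_1$ is supported in the tails, so also $\dot I\lesssim\delta^2$. Gronwall's inequality now yields, for small $\varepsilon$,
$$\delta^2+\Gamma\le C(Z_1)\,\varepsilon^2\qquad\text{while } Z\ge Z_1 .$$

### 3.5 Late stage of the collapse

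For $Z\le Z_1$ the size of the constants matters. In Sections 3.5 and 3.6 they do not depend on $Z_1$ unless this is displayed. Put $\lambda=Z+\delta^{1/2}$. We call a term *negligible* if it is bounded by
$$CZ^{-1}\big[\lambda\Sigma+(\mu+|\xi|/Z)\sqrt\Sigma\,\big].$$
We insert (18) into (22) and examine each part.

**The core.** On the support of $\chi$,
$$e^\eta/\gamma=2+O(\lambda),\quad \gamma^{-1}=O(\lambda),\quad \ell=\ell(Z)(1+O(\lambda)),\quad a=O(\lambda)\,\ell(Z).$$
The terms of $\mathcal B_{\rm in}/\gamma$ that are quadratic in $p,q$ therefore equal
$$\ell(Z)\big[(p+q)^2-\tfrac52(p^2+q^2)+O(\lambda)(p^2+q^2)\big].$$
The terms containing $S^{\rm in}_\mp$ are negligible by (19) and (23). The term $\rho\mathcal D$ is negligible too, because $|\rho|\lesssim\mu^{1/2}/Z$ and $\|\rho h\|\lesssim(\mu+\mu^{1/2}\delta)/Z$.

The term containing $\dot\xi$ is not negligible. We have
$$g\dot\xi=\ell(Z)\,\nu\tanh\theta,\qquad \frac1\gamma\int\chi\mathcal D\,d\sigma=4\langle k',p\rangle+O(\lambda\delta).$$
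Using (25), the parts considered so far add up, modulo negligible terms, to $\ell(Z)\mathcal Q$, where
$$\mathcal Q=\langle p+q,p+q\rangle-2\frac{\langle k',p\rangle\langle f,p+q\rangle}{\langle f,k'\rangle}-\tfrac52\big(\langle p,p\rangle+\langle q,q\rangle\big). \tag{26}$$

Let $\Pi$ be the orthogonal projection onto $k'$ in $L^2(\chi\,dy)$, and let $|\cdot|_\chi$ be the norm of that space. If $f$ is replaced by $k'$, the first two terms of (26) equal
$$|(1-\Pi)(p+q)|_\chi^2+|\Pi q|_\chi^2-|\Pi p|_\chi^2\le2\big(|p|_\chi^2+|q|_\chi^2\big).$$
We fix $f$ so close to $k'$ that $\mathcal Q\le-\frac14(|p|_\chi^2+|q|_\chi^2)$ for all small $\mu$.

**The tails.** Appendix A gives the pointwise inequality
$$\begin{aligned}\mathcal B_{\rm out}\le{}&-\tfrac12\dot\theta\,(e^\eta p^2+e^{-\eta}q^2)+C(\gamma p^2+\gamma^{-1}q^2+\gamma h^2)\\&+\frac{4h}{n}(\dot\theta\phi_x+\ell\phi_t)+2\ell\sinh\eta\,(PQ-h^2).\end{aligned} \tag{27}$$
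The first term has the good sign. The second contributes $O(\delta^2)$ to (22), which is negligible.

Near a vacuum, the last two terms are total derivatives to leading order. Appendix C shows that they contribute $\dot{\mathcal K}/w_0$ plus negligible terms, for a function $\mathcal K$ with $|\mathcal K|\lesssim\mu w_0\delta^2$.

The good terms from the core and the tails together control $(\Delta+\Gamma)/Z$. When $\lambda$ is small, Young's inequality absorbs the negligible terms and leaves
$$\frac{d}{dt}(w_0\Delta-\mathcal K)+c\,\frac{w_0}{Z}(\Delta+\Gamma)\le C\,\frac{w_0}{Z}\Big(\mu^2+\frac{\xi^2}{Z^2}+\gamma^2I\Big). \tag{28}$$

### 3.6 Radiation inside the wall and end of the proof

It remains to control $\xi$ and $I$. Suppose that, for all $t\le\bar t\le t_*$,
$$\delta^2\le\Lambda\mu^2,\qquad \int_0^t\frac{w_0\Gamma}{Z}\,dt'\le\Lambda\,w_0(t)\mu(t)^2, \tag{29}$$
where $\Lambda\ge1$ and $\Lambda\mu_0^2$ is small. The constants below do not depend on $\Lambda$ or $\mu_0$.

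**Displacement.** The time interval on which $Z$ drops by a factor of two has length $O(Z)$. On such an interval, (25), (29) and the Cauchy–Schwarz inequality give
$$\int|\dot\xi|\,dt\lesssim\sqrt\Lambda\,\mu Z/\gamma^2\asymp\sqrt\Lambda\,b .$$
Since $b\asymp\varepsilon Z^{d-1}$, these contributions form a geometric series. Hence
$$|\xi(t)-\xi(t')|\lesssim\sqrt\Lambda\,b(t'),\qquad t'\le t\le\bar t . \tag{30}$$
In particular $\xi^2/Z^2\lesssim\Lambda\mu^2Z^{2d-2}$.

**Interior energy.** Let $v(t)=t+X(t)$ be the advanced time of the wall. We have $1-\tanh\theta\asymp Z^{2d-2}$ and $b\asymp\mu Z^{2d-1}$. With (30), this gives a constant $C_1$ such that, for $t'\le t$,
$$v(t)-v(t')+b(t')\mu(t')^{-1/2}\le C_1Z(t')^{2d-1}.$$

Given $D$ between $C_1Z(t)^{2d-1}$ and $C_1x_0^{2d-1}$, choose $t'$ with $C_1Z(t')^{2d-1}=D$. At time $t'$, the region of advanced time at most $v(t)-D$ lies outside the core. Its energy is then $O(\Lambda\mu(t')^2)$, and it cannot increase later. Thus, for every $t''\ge t$,
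$$\int_{t''+x\le v(t)-D}e(t'',x)\,dx\lesssim\Lambda\,\varepsilon^2D^{-2d/(2d-1)} . \tag{31}$$
For $Z\le Z_1$ with $Z_1$ small, we may take $t''=t$ and $D=Z/10$. The region then contains the support of $\Theta_1$, so
$$\gamma^2I\lesssim\Lambda\mu^2Z^{(2d-2)/(2d-1)}\lesssim\Lambda\mu^2Z_1^{2/3}.$$

**Closing the estimate.** We integrate (28) from the time at which $Z=Z_1$. The product $w_0\mu^2\asymp\varepsilon^2Z^{(d-5)/2}$ grows as a power of $1/Z$, so
$$\int^t w_0\mu^2Z^{-1}dt'\lesssim w_0(t)\mu(t)^2 .$$
Together with Section 3.4 and the bounds on $\xi$, $I$ and $\mathcal K$, this shows that (29) holds with $\Lambda$ replaced by
$$C(Z_1)+C\Lambda\,(Z_1^{2/3}+\mu_0).$$

We choose, in this order, $Z_1$ small, $\Lambda$ large, $\mu_0$ small and $\varepsilon_0$ small. The new constant is then at most $\Lambda/2$, and $\lambda$ is as small as required. By continuity, (29) holds up to $t_*$.

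Now (23) gives (10), and (30) gives (11) with $v_*=T+\xi(t_*)$. The energy bound follows from (21) and (24). This proves Theorem 1. ∎

## 4 Loss of the kink profile

### 4.1 Field description on the scale $r_*$

Theorem 1 leaves open whether the kink survives to much smaller radii. To decide this, we set
$$x_*=\frac{r_*}{N(0)},\qquad b_*=\frac{\varepsilon^2}{N(0)\,r_*},\qquad \alpha=\frac{b_*}{x_*}=\frac{\varepsilon^2}{r_*^2},$$
and magnify the last stage of the collapse:
$$\Phi_\varepsilon(s,z)=\phi(v_*-x_*s,\;x_*s+b_*z),\qquad s>0 . \tag{32}$$
As $\varepsilon\to0$ we have $\alpha\to0$ and $r/r_*\to s$. The variable $z$ is advanced time in units of the contracted width. This is the scaling of a focusing short pulse, familiar from nonlinear geometric optics [17].

**Theorem 2.** *Consider solutions satisfying (9) with a fixed $K$ and with $\varepsilon\to0$.*

*(a) A subsequence of $\Phi_\varepsilon$ converges locally uniformly on $(0,\infty)\times\mathbb R$. Every limit $\Phi$ solves, in distributions,*
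$$2\Phi_{sz}+\frac{d-1}{s}\Phi_z=V'(\Phi). \tag{33}$$
*For large $s$ it satisfies*
$$\sup_z\Big|\Phi-k\Big(\frac{z-z_0(s)}{s^{d-1}}\Big)\Big|\le Cs^{-d},\qquad z_0(s)=-\frac{s^{2d-1}}{4d-2}+O(s^{d-1}). \tag{34}$$

*(b) If $0\le\kappa<(d+1)/6$, then $s^\kappa\Phi$ is unbounded on $(0,1)\times\mathbb R$.*

*(c) For each such $\kappa$ and each $L>0$ there is $c>0$ such that, for all small $\varepsilon$,*
$$|\phi|>L\,(r_*/r)^\kappa$$
*at some point with $t<v_*$ and $c\,r_*\le r\le r_*$.*

### 4.2 Convergence of the rescaled field

In the variables (32), equation (2) reads
$$\alpha\,\partial_s^2\Phi_\varepsilon-2\partial_s\partial_z\Phi_\varepsilon-x_*\ell\,\partial_z\Phi_\varepsilon+\frac{N^2}{N(0)^2}V'(\Phi_\varepsilon)=0 . \tag{35}$$
Locally uniformly, $x_*\ell\to(d-1)/s$ and $N\to N(0)$. Every locally uniform limit therefore solves (33).

For fixed $s$ we also have
$$b/b_*\to s^{d-1},\qquad \mu\to N(0)s^{-d},\qquad \frac{t+Z-T}{b_*}\to-\frac{s^{2d-1}}{4d-2}.$$
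The last limit follows from $t+Z-T=-\int_0^Z(\coth\theta-1)\,dx$. Thus Theorem 1 gives (34). It remains to prove compactness, including at times after $t_*$.

Fix $0<s_1<S$, with $S$ so large that $s=S$ corresponds to a time $t_S<t_*$. Constants may now depend on $s_1$, $S$ and $\Lambda$. We have $|v(t_S)-v_*|\lesssim b_*$ and $b_*^{2d/(2d-1)}\asymp\varepsilon^2$. Hence (31), applied at $t_S$, and energy conservation give
$$\int_{z\le-J}e\,dx\lesssim J^{-2d/(2d-1)}\le J^{-6/5}\qquad(J\ge1,\ t\ge t_S). \tag{36}$$

Multiplying (2) by $2m\,\partial_-\phi$ yields
$$\partial_+\big(m(\partial_-\phi)^2\big)+\partial_-(mn^2h^2)=m\ell\,\partial_+\phi\,\partial_-\phi-(mn^2)'h^2 . \tag{37}$$
The last term is nonpositive. We use the decreasing weight
$$\omega(z)=\begin{cases}(1+z)^{-1},&z\ge0,\\ 2-(1-z)^{-1/10},&z\le0 .\end{cases}$$
The ratio $\omega^2/|\omega'|$ equals $1$ for $z>0$ and is $O((1-z)^{11/10})$ for $z<0$. By (36), $\int(\omega^2/|\omega'|)\,e\,dx\lesssim1$.

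Let $\tilde\Theta$ be the cutoff $\Theta$ with $Z$ replaced by $x_*s$, and put
$$H=\frac\varepsilon\alpha\int\tilde\Theta\,\omega\,m\big[(\partial_-\phi)^2+n^2h^2\big]dx .$$
At $t_S$ we have $\alpha^{-1}\asymp\gamma^2$, so $H\lesssim\|h\|^2+\gamma^{-2}\|Q\|^2+\gamma^2I\lesssim1$.

We have $\partial_-\omega=0$ and $\partial_+\omega=2\omega'/b_*$, and
$$\omega\ell\,|\partial_+\phi\,\partial_-\phi|\le\frac{|\omega'|}{b_*}(\partial_-\phi)^2+\frac{b_*\ell^2\omega^2}{4|\omega'|}(\partial_+\phi)^2 .$$
Using these in (37), with $\hat m=m/r_*^{d-1}$, we obtain
$$x_*\dot H+c\int\tilde\Theta\,\hat m\,|\omega'|\,(\partial_s\Phi_\varepsilon)^2dz\lesssim\int\frac{\omega^2}{|\omega'|}e\,dx+\frac1\alpha\int_{z\le-s/(4\alpha)}e\,dx\lesssim1 .$$
The last integral comes from the cutoff and is $O(\alpha^{6/5})$ by (36).

Integrating in time and adding energy conservation gives
$$\sup_{s_1\le s\le S}\int\hat m\big[(\partial_z\Phi_\varepsilon)^2+\tilde\Theta\,\omega h^2\big]dz+\int_{s_1}^S\!\!\int\tilde\Theta\,\hat m\,|\omega'|(\partial_s\Phi_\varepsilon)^2dz\,ds\lesssim1 . \tag{38}$$
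On compact sets, $\Phi_\varepsilon$ is thus bounded in $L^\infty_sH^1_z\cap H^1_sL^2_z$. By interpolation it is bounded and uniformly Hölder continuous there. The Arzelà–Ascoli theorem and a diagonal argument prove (a).

### 4.3 Growth of the amplitude

Fatou's lemma and (38) give
$$\int_0^\infty\frac{dz}{1+z}\int_{s_1}^SV(\Phi)\,ds<\infty .$$
Since $1/(1+z)$ is not integrable, it follows that
$$\liminf_{z\to+\infty}\int_{s_1}^SV(\Phi(s,z))\,ds=0 . \tag{39}$$

Suppose that $|\Phi|\le Ls^{-\kappa}$ for $s<1$, and put $W=s^{(d-1)/2}\Phi$. Equation (33) becomes
$$2\partial_sW_z=s^{(d-1)/2}V'(\Phi).$$
For $d=2,3$, the assumption on $\kappa$ implies
$$\kappa<\tfrac{d-1}2,\qquad 3\kappa<\tfrac{d+1}2,\qquad 4\kappa<d .$$
By the first inequality, $W\to0$ uniformly as $s\to0$, so $W_z\to0$ in distributions. By the second, the right side of the equation is integrable at $s=0$. Therefore
$$W_z(s,z)=\frac12\int_0^s\tau^{(d-1)/2}V'(\Phi(\tau,z))\,d\tau .$$

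In particular, $W_z$ is continuous, is $C^1$ in $s$, and tends to zero uniformly as $s\to0$. It satisfies $\partial_s(W_z^2)=s^{d-1}\partial_zV(\Phi)$. For $z_1<z_2$ and $s_1<1$, integration gives
$$\begin{aligned}\int_{z_1}^{z_2}W_z(S,z)^2dz&=\int_0^Ss^{d-1}\big[V(\Phi(s,z_2))-V(\Phi(s,z_1))\big]ds\\&\le C(L)\,s_1^{\,d-4\kappa}+\int_{s_1}^Ss^{d-1}V(\Phi(s,z_2))\,ds .\end{aligned}$$
We let $z_2\to\infty$ along a sequence realizing (39), then $z_1\to-\infty$, and finally $s_1\to0$. It follows that $\Phi(S,\cdot)$ is constant. For large $S$ this contradicts (34), which proves (b).

If (c) failed, there would be solutions with $\varepsilon_j\to0$ and numbers $c_j\to0$ such that $|\phi|\le L(r_*/r)^\kappa$ whenever $t<v_*$ and $c_jr_*\le r\le r_*$. By (a), they would have a limit violating (b). This proves Theorem 2. ∎

## 5 Conclusions and Future Challenges

We have determined the range of the kink description of a collapsing radial wall. It holds, with error $O((r_*/r)^d)$, down to a fixed multiple of $r_*$. It fails before the radius has dropped by a further fixed factor. In flat space this proves the estimate of [8,9], and formula (8) shows how the central redshift of a star changes it.

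The results also bear on two observations in [2]. First, field values beyond the vacuum were attributed there to gravity. Theorem 2 produces arbitrarily large values of $|\phi|$ even for $M=0$, so focusing alone suffices. For the parameters $d=2$, $\varepsilon=1$, $r_0=35$, $R=10$, $M=1$ of that paper, (8) gives $r_*\approx6.4$, which happens to lie inside the star. This comparison is only indicative, because our theorems are asymptotic.

Second, gravity was found to affect the decay mainly through a time shift. Consistently with this, the star is absent from the limiting equation (33) and enters the rescaling only through $v_*$, $x_*$ and $b_*$.

Several questions remain open. We have not shown that the limit $\Phi$ is unique up to translation in $z$, which would make the final profile fully independent of the star. We say nothing about times after $v_*$, and hence nothing about the eventual decay to the vacuum. Non-radial perturbations, backreaction on the metric, and initial profiles whose width is mismatched by an amount of order one also lie outside the present analysis.

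## Appendix A

We derive (15) and (27). Write $h_\phi=dh/d\phi$, so that (2) reads $\partial_+\partial_-\phi=\ell\phi_x-n^2hh_\phi$. By (14),
$$\phi_x=\tfrac n2(e^\eta P-e^{-\eta}Q),\qquad \phi_t=\tfrac n2(e^\eta P+e^{-\eta}Q).$$
Differentiating (14) gives
$$\begin{aligned}e^\eta\partial_-p&=-nh_\phi q+\ell\phi_x/n+e^\eta(a-\partial_-\eta)P,\\ e^{-\eta}\partial_+q&=nh_\phi p+\ell\phi_x/n-e^{-\eta}(a-\partial_+\eta)Q .\end{aligned}$$
We multiply these by $2p$ and $2q$ and add them. The terms with $h_\phi$ cancel. The weights contribute
$$\partial_-\log(wne^\eta)=\dot\theta-\ell-a-\tfrac32\partial_-\eta,\qquad \partial_+\log(wne^{-\eta})=\dot\theta+\ell+a-\tfrac72\partial_+\eta .$$
Substituting $P=p+h$ and $Q=q-h$ gives (15) and (16).

For (27), set $\partial_\pm\eta=\dot\theta$ in (16). The coefficient of $\dot\theta$ is
$$-\tfrac12(e^\eta p^2+e^{-\eta}q^2)-2e^\eta pP-2e^{-\eta}hq .$$
Since $-pP\le hP$ and $-hq\le-hQ$, its last two terms add up to at most $4h\phi_x/n$. The coefficient of $\ell$ is
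$$2\sinh\eta\;pq+2\cosh\eta\;h(p+q)=2\sinh\eta\,(PQ-h^2)+4h\phi_t/n .$$
The terms proportional to the bounded function $a$ give the remainder in (27).

## Appendix B

We prove (23). By (14),
$$\phi_y=\beta h+\tfrac12bn(e^\eta p-e^{-\eta}q),\qquad \beta=bn\cosh\eta .$$
Here $\beta\asymp1$ and $|\beta-1|\lesssim\mu|y|+\delta$.

Condition (12) and $f\ge0$ force $\phi$ to vanish at some $y_1$ in the convex hull of the support of $f$. The difference $u=\phi-k(y-y_1)$ satisfies $u(y_1)=0$ and
$$\begin{aligned}u_y&=-\frac{\beta}{\sqrt2}\big(2k(y-y_1)+u\big)u+F,\\ F&=(\beta-1)k'(y-y_1)+\tfrac12bn(e^\eta p-e^{-\eta}q).\end{aligned}$$
We have $\|F\|\lesssim\delta$.

As long as $|u|\le\frac12$, the coefficient of $u$ is bounded. For $|y-y_1|\ge2$ it is uniformly damping in the direction away from $y_1$. Hence
$$|u(y)|\lesssim\int e^{-c|y-y'|}|F(y')|\,dy' .$$
The weight $m/m(Z)$ is bounded below on $x\ge Z/2$, and its logarithmic derivative in $y$ is $O(\mu)$. Young's inequality and continuity in $y$ therefore give $\sup|u|+\|u\|\lesssim\delta$. The equation for $u$ then gives $\|u_y\|\lesssim\delta$.

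Finally, $\int k(y-y_1)f(y)\,dy$ vanishes at $y_1=0$ and has a strictly negative derivative in $y_1$. By (12) it is $O(\delta)$. Thus $|y_1|\lesssim\delta$, and (23) follows.

## Appendix C

The last two terms of (27) contribute $J_1+J_2$ to $\frac{d}{dt}(w_0\Delta)$, where
$$J_1=4\int\Theta(1-\chi)\,w\,h\,(\dot\theta\phi_x+\ell\phi_t)\,dx,\qquad J_2=\int G\,(\phi_t^2-\phi_x^2-n^2h^2)\,dx,$$
and $G=2\Theta(1-\chi)\,w\,\ell\sinh\eta/n$. Both integrands are supported in the tails, where (24) holds. We repeatedly use $wn\gamma\,dx=w_0\,d\sigma$.

**The term $J_1$.** Write $\phi_t=\phi_x+\partial_-\phi$. The part containing $\partial_-\phi$ is at most
$$\frac{Cw_0}{Z\gamma^2}\|h\|\,\|Q\|\lesssim\frac{w_0\delta^2}{Z\gamma}.$$
In the remaining part, $h\phi_x=\partial_x\Psi$ with $\Psi=\int_{\operatorname{sgn}y}^\phi h=O(\psi^2)$. By (7) and (13),
$$\big|\partial_x[\Theta(1-\chi)w(\dot\theta+\ell)]\big|\lesssim\frac{w\,\mu^{1/2}}{Zb}.$$
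Integration by parts bounds this part by $Cw_0\mu^{1/2}\delta^2/Z$. Thus $J_1/w_0$ is negligible.

**The term $J_2$.** Multiplying (2) by $G\psi$ gives $J_2=\dot{\mathcal K}+J_3$, with $\mathcal K=\int G\psi\phi_t\,dx$ and
$$J_3=\int\Big[Gn^2(\psi V'-h^2)-G\ell\psi\phi_x-\tfrac12\psi\big(\partial_-G\,\partial_+\phi+\partial_+G\,\partial_-\phi\big)\Big]dx .$$
Since $|G|\lesssim\mu w$, we have $|\mathcal K|\lesssim\mu w_0\delta^2$. Moreover $\psi V'-h^2=O(|\psi|^3)$. The first two terms of $J_3$ are therefore bounded by $Cw_0(\delta^3+\mu\delta^2)/Z$.

For the last term we use (17), the relation $1+\dot X=O((1+|\nu|)/\gamma^2)$, and the inequality $|\chi_0'|\lesssim\sqrt{\chi_0}$, which holds for any smooth nonnegative cutoff. They give
$$|\partial_-G|\lesssim\frac{\mu^{1/2}w}{Z}(1+|\nu|),\qquad |\partial_+G|\lesssim\frac{\mu^{1/2}w}{Z}(1+\gamma^2\sqrt\chi).$$
The last term of $J_3$ is then at most
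$$\frac{C\mu^{1/2}w_0}{Z}\,\|\psi\|\Big[(1+|\nu|)\|P\|+\gamma^{-2}\|Q\|+\|\sqrt\chi\,Q\|\Big]\lesssim\frac{\mu^{1/2}w_0\Sigma}{Z}.$$
Here all norms are taken over the tails, and we used $|\nu|+\|\sqrt\chi\,Q\|\lesssim\sqrt\Sigma$. Thus $J_3/w_0$ is negligible.

## References

1. A. Vilenkin, E. P. S. Shellard, *Cosmic Strings and Other Topological Defects*, Cambridge University Press (1994).
2. J.-G. Caputo, T. Dobrowolski, J. Gatlik, P. G. Kevrekidis, *Radial kinks in a Schwarzschild-like geometry*, arXiv:2409.20040.
3. *Radial kinks in the boson stars*, arXiv:2510.13923.
4. J. Gatlik, T. Dobrowolski, Z. Bryłowska, J.-G. Caputo, P. G. Kevrekidis, *Interaction of a kink front with a Schwarzschild-like background*, arXiv:2612.25395.
5. R. Gregory, D. Haws, D. Garfinkle, *The dynamics of domain walls and strings*, Phys. Rev. D 42, 343 (1990).
6. H. Arodź, *On expansion in the width for domain walls*, arXiv:hep-th/9502018.
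7. J. J. Blanco-Pillado, A. García Martín-Caro, D. Jiménez-Aguilar, J. M. Queiruga, *Effective actions for domain wall dynamics*, arXiv:2411.13521.
8. L. M. Widrow, *The collapse of nearly spherical domain walls*, Phys. Rev. D 39, 3576 (1989); *Dynamics of thick domain walls*, Phys. Rev. D 40, 1002 (1989).
9. N. Kitajima, *Primordial black hole formation from collapsing domain walls with full general relativity*, arXiv:2510.22759.
10. R. L. Jerrard, *Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space*, arXiv:0909.3548.
11. B. Galvão-Sousa, R. L. Jerrard, *Accelerating fronts in semilinear wave equations*, arXiv:1301.5609.
12. M. El Smaily, R. L. Jerrard, *A refined description of evolving interfaces in certain nonlinear wave equations*, arXiv:1708.06804.
13. M. del Pino, R. L. Jerrard, M. Musso, *Interface dynamics in semilinear wave equations*, arXiv:1808.02471.
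14. E. B. Bogomolny, *The stability of classical solutions*, Sov. J. Nucl. Phys. 24, 449 (1976).
15. M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16, 472 (1985).
16. C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. R. Soc. Lond. A 306, 291 (1968).
17. R. Carles, J. Rauch, *Focusing of spherical nonlinear pulses in $\mathbb R^{1+3}$*, Proc. Amer. Math. Soc. 130, 791 (2002).
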